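\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{theorem}{\noindent Theorem}
\newtheorem{lemma}{\noindent Lemma}
\newtheorem{definition}{\noindent Definition}
\newtheorem{remark}{\noindent Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}[2]{\mathbb{H}_{#1}(#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Averaged metrics and discrete spectrum:\\
a short proof of the entropy criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Vershik, Zatitskiy, and Petrov
that characterizes automorphisms with discrete spectrum by the
boundedness of the $\eps$-entropies of averaged admissible metrics.
Each of the two implications comes from one elementary inequality.
The proof needs no compactness criterion for metrics or orbits and no
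pointwise ergodic theorem. It covers nonergodic automorphisms and
unbounded semimetrics, extends to amenable groups, and gives a lower
bound for the entropy in terms of the decay of correlations.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the main theorem of the paper \cite{VZP} by Vershik,
Zatitskiy, and Petrov, which belongs to Vershik's program on the
dynamics of metrics in measure spaces (see \cite{V} and the survey
\cite{VVZ}). Given an automorphism $T$ of a Lebesgue space $(X,\mu)$
and a summable admissible (that is, measurable and separable) metric
$\rho$, one forms the metrics
$$
\rho_n(x,y)=\frac1n\sum_{k=0}^{n-1}\rho(T^kx,T^ky)
$$
and counts how many sets of $\rho_n$-diameter less than $\eps$ are
needed to cover $X$ up to measure $\eps$. The theorem says that
{\it this number $N_\eps(\rho_n)$ stays bounded in $n$ for each
$\eps>0$ exactly when $T$ has discrete spectrum}.

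The harder half is to deduce the discreteness of the spectrum. Our idea
is to test the metric directly against a function $g$ orthogonal to all
eigenfunctions. For every $1$-Lipschitz function $f\colon X\to[0,1]$,
the Cauchy--Schwarz inequality gives
$$
|\ip fg|\le \sqrt{2\eps}\,\|g\|+\sqrt{N_\eps(\rho_n)\,w_n(g)},
$$
where $w_n(g)$ is the mean absolute correlation between the first $n$
shifts of $g$. By Wiener's lemma, $w_n(g)\to0$. So if $N_\eps(\rho_n)$
is bounded, then $g$ is orthogonal to all such $f$, and hence $g=0$.

The criterion has been proved in several settings. Ferenczi \cite{Fer}
obtained it earlier for ergodic automorphisms and Hamming distances
between names with respect to a partition; Yu \cite{Yu} later removed
the ergodicity assumption. The proof in \cite{VZP} rests on a theory of
precompact families of admissible metrics. For compact metric spaces,
one implication was proved again by Huang, Wang, and Ye \cite{HWY}, and
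the other by Huang, Li, Thouvenot, Xu, and Ye \cite{HLTXY}, who pass
through mean equicontinuity. Yu, Zhang, and Zhang \cite{YZZ} treated
amenable groups, and Li, Yu, and Zhong \cite{LYZ} recently related the
bounded complexity of a single partition to the precompactness of its
orbit. What distinguishes the argument below is that it never has to
establish precompactness or equicontinuity.

Several of its ingredients are borrowed. Replacing the points of a cell
by one representative is a step in both \cite{VZP} and \cite{YZZ}. The
latter paper also works with functions of one variable and approximates
them from finite-dimensional invariant subspaces; our proof of the easier
half is a shortened form of that approximation, adapted to admissible
semimetrics. The closest model for the displayed inequality is the proof
of M\"obius disjointness in \cite{HWY}, where a covering number is
played against averaged correlations of the M\"obius function. Here the
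sequence $g(T^kx)$ takes the place of that function. Estimating weighted
ergodic averages through correlations is a classical device, cf.\
\cite{BH,JL}.

Section~1 contains the definitions and two lemmas that involve no
dynamics. In Section~2 we state and prove the theorem, and then compare
the proof with the earlier ones and record two by-products. Besides basic
measure theory, the proof of the theorem uses two classical facts, each
stated where it is needed: Rokhlin's theorem on separating families and
the spectral theorem for a unitary operator.

\section{Admissible metrics and functions of one variable}

\subsection{Admissibility and $\eps$-entropy}

Throughout, $(X,\mu)$ is a Lebesgue space with $\mu(X)=1$; the measure
is complete and may have atoms. We write $\ip{\cdot}{\cdot}$ and
$\|\cdot\|$ for the inner product and the norm of the complex space
$L^2(X)$. The next two definitions are those of \cite{VZP}.

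\begin{definition}
A semimetric $\rho$ on $X$ is \emph{admissible} if it is
$\mu\times\mu$-measurable and some subset of full measure is separable
with respect to $\rho$. It is \emph{summable} if $\rho\in L^1(X^2)$.
\end{definition}

\begin{definition}
An \emph{$\eps$-partition} for $\rho$ is a partition of $X$ into
measurable sets $X_0,X_1,\dots,X_N$, where the \emph{exceptional set}
$X_0$ has measure less than $\eps$ and the \emph{cells}
$X_1,\dots,X_N$ have $\rho$-diameter less than $\eps$. The least possible
$N\ge1$ is denoted by $N_\eps(\rho)$ (it is infinite if there is no such
partition), and $\Ent{\eps}{\rho}=\log_2N_\eps(\rho)$ is the
\emph{$\eps$-entropy} of $\rho$.
\end{definition}

Null sets do not affect the entropy, since they can be moved into $X_0$.

\subsection{Two approximation lemmas}

Let $\rho$ be a summable admissible semimetric. By Fubini's theorem,
$\rho(\cdot,z)$ is measurable and summable for almost all $z$. A subset
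of a separable semimetric space is separable, so there is a separable
set $X'$ of full measure consisting of such points. Fix a dense sequence
$z_1,z_2,\dots$ in $X'$ and put $u_i=\rho(\cdot,z_i)$.

\begin{lemma}\label{upper}
Let $\mathcal E$ be a family of summable functions whose finite sums are
dense in $L^1(X)$. For every $\delta>0$ there exist
$e_1,\dots,e_r\in\mathcal E$ and a function $h\ge0$ with
$\int h\,d\mu<\delta$ such that
\begin{equation}\label{dom}
\rho(x,y)\le\sum_{l=1}^r|e_l(x)-e_l(y)|+h(x)+h(y)
\qquad\text{for all }x,y\in X.
\end{equation}
\end{lemma}

\begin{proof}
The summable functions $v_m=\min(u_1,\dots,u_m)$ decrease to zero on
$X'$, so we can fix $m$ with $\int v_m\,d\mu<\delta/4$. For every $i$,
we have $\rho(x,y)\le u_i(x)+u_i(y)\le 2u_i(x)+|u_i(x)-u_i(y)|$.
Taking the index $i\le m$ with the smallest $u_i(x)$, we get
$$
\rho(x,y)\le 2v_m(x)+\sum_{i=1}^m|u_i(x)-u_i(y)|.
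$$
Choose finite sums $p_1,\dots,p_m$ of elements of $\mathcal E$ with
$\sum_i\int|u_i-p_i|\,d\mu<\delta/2$, and let $e_1,\dots,e_r$ be the list
of all their terms, with repetitions. By the triangle inequality,
(\ref{dom}) holds with $h=2v_m+\sum_i|u_i-p_i|$.
\end{proof}

Call $f\colon X\to[0,1]$ a \emph{test function} for $\rho$ if
$|f(x)-f(y)|\le\rho(x,y)$ for all $x,y$. Every open subset of $X'$ is a
union of some of the countably many measurable balls
$\{x\in X'\colon u_i(x)<q\}$, $q\in\mathbb Q$. Hence Borel subsets of
$X'$ are measurable, and so are test functions.

\begin{lemma}\label{total}
If $\rho$ is a metric and $g\in L^2(X)$ is orthogonal to all test
functions, then $g=0$.
\end{lemma}

\begin{proof}
For a nonempty closed subset $F$ of $X'$, consider the test functions
$f_m=\max\bigl(0,\frac1m-\rho(\cdot,F)\bigr)$. On $X'$ the functions
$mf_m$ decrease to $\mathbf 1_F$, so $\int_Fg\,d\mu=0$. Thus the complex
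measure $g\,d\mu$ vanishes on all closed subsets of $X'$, and therefore
on all its Borel subsets. Since $\rho$ is a metric, the balls above
separate the points of $X'$. By Rokhlin's theorem \cite{Ro}, a countable
family of measurable sets that separates the points of a set of full
measure in a Lebesgue space generates the whole $\sigma$-algebra
mod~$0$. So $g$ has zero integral over every measurable set.
\end{proof}

\section{Bounded entropy of averages and discrete spectrum}

\subsection{Statement of the criterion}

Let $T$ be an automorphism of $(X,\mu)$, not necessarily ergodic, and let
$Uf=f\circ T$. The spectrum of $T$ is \emph{purely discrete} if the
eigenfunctions of $U$ span a dense subspace of $L^2(X)$. The averages
$\rho_n$ were defined in the introduction.

\begin{theorem}[Vershik, Zatitskiy, Petrov]\label{main}
The following properties of $T$ are equivalent:
\begin{itemize}
\item[\rm1)] The spectrum of $T$ is purely discrete.
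\item[\rm2)] Every summable admissible semimetric $\rho$ satisfies
$\sup_n\Ent{\eps}{\rho_n}<\infty$ for all $\eps>0$.
\item[\rm3)] Some summable admissible metric $\rho$ satisfies
$\liminf_{n}\Ent{\eps}{\rho_n}<\infty$ for all $\eps>0$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{VZP}, conditions {\rm2)} and {\rm3)} are both phrased as the
boundedness of the scaling sequences, that is, of nondecreasing sequences
of the same order as $\Ent{\eps}{\rho_n}$. Our condition {\rm3)} asks for
boundedness only along a subsequence, so Theorem~\ref{main} contains the
original statement.
\end{remark}

Every Lebesgue space carries a bounded admissible metric, obtained from a
measurable embedding into $[0,1]$. Hence 2) implies 3).

\subsection{The implication $1)\Rightarrow2)$}\label{direct}

Fix $\rho$ and $\eps>0$. Finite sums of eigenfunctions are dense in
$L^2(X)$, hence in $L^1(X)$. Apply Lemma~\ref{upper} to the family of
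eigenfunctions with $\delta=\eps^2/8$, and put
$$
d(x,y)=\sum_{l=1}^r|e_l(x)-e_l(y)|,\qquad
h_n=\frac1n\sum_{k=0}^{n-1}h\circ T^k .
$$
The eigenvalues have modulus one, so there is a null set $Z$ such that
$d(T^kx,T^ky)=d(x,y)$ for all $k$ and all $x,y\notin Z$. Averaging
(\ref{dom}), we obtain
\begin{equation}\label{avdom}
\rho_n(x,y)\le d(x,y)+h_n(x)+h_n(y),\qquad x,y\notin Z.
\end{equation}

Outside a set of measure less than $\eps/2$, the map $(e_1,\dots,e_r)$
takes values in a cube in $\mathbb C^r$. Cutting this cube into finitely
many small pieces and taking preimages, we get an $\eps/2$-partition for
$d$ that does not depend on $n$. Since $\int h_n\,d\mu<\eps^2/8$, the set
$Z\cup\{h_n\ge\eps/4\}$ has measure less than $\eps/2$ by Chebyshev's
inequality. Move it into the exceptional set. By (\ref{avdom}), the
result is an $\eps$-partition for $\rho_n$, and the number of cells has
not increased. \qed

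\subsection{The implication $3)\Rightarrow1)$}\label{converse}

In this subsection, the indices $k,l$ run from $0$ to $n-1$. For
$g\in L^2(X)$, put
$$
w_n(g)=\frac1{n^2}\sum_{k,l}|\ip{U^kg}{U^lg}|.
$$

\begin{lemma}\label{key}
For every test function $f$ for $\rho$, every $g\in L^2(X)$, and all
$n,\eps$ with $N_\eps(\rho_n)<\infty$,
\begin{equation}\label{ineq}
|\ip fg|\le\sqrt{2\eps}\,\|g\|+\sqrt{N_\eps(\rho_n)\,w_n(g)}.
\end{equation}
\end{lemma}

\begin{proof}
Take an $\eps$-partition for $\rho_n$ with nonempty cells
$X_1,\dots,X_N$, where $N\le N_\eps(\rho_n)$. Pick points $x_j\in X_j$
and put
$$
\varphi_k=\sum_{j=1}^Nf(T^kx_j)\,\mathbf 1_{X_j}.
$$
Since $|f(x)-f(y)|^2\le|f(x)-f(y)|\le\rho(x,y)$, the quantity
$\frac1n\sum_k|f(T^kx)-\varphi_k(x)|^2$ is at most $\rho_n(x,x_j)<\eps$
on the cell $X_j$. On $X_0$ it is at most $1$. Integration gives
\begin{equation}\label{err}
\frac1n\sum_k\|U^kf-\varphi_k\|^2\le2\eps .
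\end{equation}
As $\ip fg=\ip{U^kf}{U^kg}$ for every $k$, we can write
$$
\ip fg=\frac1n\sum_k\ip{U^kf-\varphi_k}{U^kg}
+\sum_{j=1}^N\ip{\mathbf 1_{X_j}}{g_j},
\qquad g_j=\frac1n\sum_kf(T^kx_j)\,U^kg .
$$
By (\ref{err}) and the Cauchy--Schwarz inequality, the first term has
modulus at most $\sqrt{2\eps}\,\|g\|$. The coefficients $f(T^kx_j)$ lie in
$[0,1]$, so expanding the square shows that $\|g_j\|^2\le w_n(g)$. Hence
the second term has modulus at most
$\sqrt{w_n(g)}\,\sum_j\sqrt{\mu(X_j)}\le\sqrt{N\,w_n(g)}$.
\end{proof}

Now let $\rho$ be a metric as in 3), and let $g$ be orthogonal to all
eigenfunctions. Then $w_n(g)\to0$. This is Wiener's lemma, and we recall
its proof. By the spectral theorem, there is a finite positive measure
$\sigma$ on the unit circle such that
$\ip{U^kg}{U^lg}=\int z^{k-l}\,d\sigma(z)$ and $\sigma(\{\lambda\})$ is
the squared norm of the projection of $g$ to $\ker(U-\lambda)$. In our
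case $\sigma$ has no atoms, so the diagonal is $\sigma\times\sigma$-null.
Therefore,
$$
w_n(g)^2\le\frac1{n^2}\sum_{k,l}|\ip{U^kg}{U^lg}|^2
=\iint\Bigl|\frac1n\sum_k(z\bar\zeta)^k\Bigr|^2
d\sigma(z)\,d\sigma(\zeta)\longrightarrow0,
$$
because the integrand is at most $1$ and tends to zero for $z\ne\zeta$.

Fix a test function $f$ and $\eps>0$, and let $n\to\infty$ in
(\ref{ineq}) along a subsequence on which $N_\eps(\rho_n)$ is bounded.
We get $|\ip fg|\le\sqrt{2\eps}\,\|g\|$. Since $\eps$ is arbitrary,
$\ip fg=0$, and Lemma~\ref{total} gives $g=0$. Thus the eigenfunctions
span a dense subspace, and Theorem~\ref{main} is proved. \qed

\subsection{Further remarks}

\subsubsection{Relation to the earlier proofs}

To prove $3)\Rightarrow1)$, the authors of \cite{VZP} approximate many
shifts of $\rho$ by elements of a finite-dimensional space, use a finite
net to find a positive proportion of mutually close shifts, and deduce by
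the pigeonhole principle that the whole orbit is precompact. They then
return from $X\times X$ to $X$ through the $\sigma$-algebra generated by
the eigenfunctions. The paper \cite{YZZ} adapts the net and pigeonhole
argument. Both \cite{YZZ} and \cite{HLTXY} first make the covering
independent of $n$ by means of the pointwise ergodic theorem and Egorov's
theorem. Of these steps, only the initial approximation remains here, as
(\ref{err}). The reason is that the bound $\|g_j\|^2\le w_n(g)$ holds for
all coefficients in $[0,1]$ at once. Thus partitions for different $n$
never have to be compared, and neither do different shifts of $f$.

For $1)\Rightarrow2)$, inequality (\ref{avdom}) replaces the m-norm of
\cite{VZP}, its comparison with the $L^1$ norm, the cut-offs, and the
precompactness criterion. The argument applies equally to any convex
combination of shifts of $\rho$, so it also recovers the uniform bound
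on the convex hull of the orbit noted in \cite{VZP}.

\subsubsection{Group actions}

The criterion is announced in \cite{VZP} for discrete Abelian groups as
well, and is proved in \cite{YZZ} for amenable groups and continuous
metrics on compact spaces. Our proof covers these cases. Let a countable
group $G$ act on $(X,\mu)$ by automorphisms, and let $F_n\subset G$ be
nonempty finite sets with $|tF_n\triangle F_n|/|F_n|\to0$ for all
$t\in G$. Put $U_sf(x)=f(sx)$ and take all averages over $s\in F_n$.
Discreteness of the spectrum now means that the finite-dimensional
invariant subspaces span a dense subspace of $L^2(X)$; for Abelian $G$
this is the usual definition. Theorem~\ref{main} remains true, and only
two steps change.

In Section~\ref{direct}, let $\mathcal E$ be the union of the
finite-dimensional invariant subspaces. The functions $e_1,\dots,e_r$
lie in one such subspace; let $b_1,\dots,b_m$ be an orthonormal basis of
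it. The coordinates of $U_se_l$ in this basis have modulus at most
$\|e_l\|$. Hence, for all $s\in G$ and all $x,y$ outside a null set,
$$
\sum_l|e_l(sx)-e_l(sy)|\le
\Bigl(\sum_l\|e_l\|\Bigr)\sum_i|b_i(x)-b_i(y)|
$$
(this estimate is from \cite{YZZ}). Take the right-hand side as $d(x,y)$
and use the map $(b_1,\dots,b_m)$ to construct the partition.

In Section~\ref{converse}, we need $w_n(g)\to0$ for $g$ orthogonal to all
finite-dimensional invariant subspaces. The standard argument is as
follows. By the mean ergodic theorem, the kernels
$K_n(x,y)=|F_n|^{-1}\sum_{s\in F_n}g(sx)\overline{g(sy)}$ converge in
$L^2(X^2)$ to the orthogonal projection $K$ of $g(x)\overline{g(y)}$ to
the invariant functions. The integral operator $A$ with kernel $K$ is
compact and self-adjoint, and it commutes with all $U_s$. Its eigenspaces
with nonzero eigenvalues are finite-dimensional and invariant, so $Ag=0$.
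Consequently,
$$
w_n(g)^2\le\|K_n\|_{L^2(X^2)}^2\longrightarrow
\|K\|_{L^2(X^2)}^2=\ip{Ag}{g}=0 .
$$

\subsubsection{A lower bound for the entropy}

We return to a single automorphism. Let $\rho$ be a summable admissible
metric and $\|g\|=1$. By Lemma~\ref{total}, there is a test function $f$
with $c=|\ip fg|>0$, and (\ref{ineq}) gives
$$
N_\eps(\rho_n)\ge\frac{c^2}{4\,w_n(g)}
\qquad\text{for all $n$ and all }\eps\le c^2/8 .
$$
If the spectrum of $T$ has a Lebesgue component, then $g$ can be chosen
with orthonormal shifts, so that $w_n(g)=1/n$ and
$\Ent{\eps}{\rho_n}\ge\log_2n-O(1)$. The same bound holds for the Hamming
distances between names with respect to a partition $\{B,X\setminus B\}$
with $\int_Bg\,d\mu\ne0$: take $f=\mathbf 1_B$ and
$\rho(x,y)=|f(x)-f(y)|$. This bears on the question in
\cite[Section~6.1]{KKW} of whether countable Lebesgue spectrum restricts
slow entropy from below.

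The order $n$ of the covering number cannot be improved. For the skew
shift $T(x,y)=(x+\alpha,y+x)$ of the torus with its usual metric, the
function $e^{2\pi iy}$ has orthonormal shifts, while rectangles with
sides $\eps/(3n)$ and $\eps/3$ have $\rho_n$-diameter less than $\eps$.

\end{document}
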